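\documentclass{amsart}
\usepackage{a4wide,enumerate,amssymb,amsmath,amsthm}

\newtheorem{thme}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\DeclareMathOperator{\CAT}{CAT(0)}
\DeclareMathOperator{\GL}{GL}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Why does an anisotropic reductive group admit no split spherical Tits system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Marquis proved that the split spherical BN-pairs of an anisotropic reductive group over a perfect or local field are virtually trivial. They also proved that the abstract BN-pairs of a compact group are spherical, and virtually trivial when split. We give short proofs of all these results. Over a perfect field, the argument comes down to the characteristic polynomial of a commutator. A separate dimension count recovers Prasad's extension to reductive groups over any infinite field.
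\end{abstract}

\maketitle

\section{Introduction}

By the work of Borel and Tits~\cite{BT}, a minimal parabolic $k$-subgroup of a reductive $k$-group $G$ gives rise to a split spherical BN-pair in $G(k)$. The construction yields nothing when $G$ is {\bf anisotropic}, by which we mean that its only parabolic $k$-subgroup is $G$ itself. Pierre-Emmanuel Caprace and Timoth\'ee Marquis~\cite{CM} predicted that no other construction can do better.

\begin{conjecture}[Caprace--Marquis]
If $(B,N)$ is a split spherical BN-pair in the group of rational points of an anisotropic reductive $k$-group $G$, then $B=G(k)$.
\end{conjecture}

Given a BN-pair $(B,N)$, we write $T=B\cap N$ and $W=N/T$, and we let $S$ be the distinguished generating set of $W$. The pair is {\bf spherical} when $W$ is finite, and {\bf virtually trivial} when $B$ has finite index. Following~\cite{Prasad}, we call it {\bf weakly split} if $B=UT$ for some nilpotent normal subgroup $U$ of $B$. A {\bf split} pair must also satisfy $U\cap T=1$ and $T=\bigcap_{w\in W}wBw\inv$; we shall need neither condition.

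Our purpose is to simplify the proofs of the four theorems of~\cite{CM}, whose numbering we keep. The first two deal with compact groups, and impose no topological condition on $B$ or $N$.

\begin{thme}\label{1}
The Weyl group of any BN-pair in a compact group is finite.
\end{thme}

\begin{thme}\label{2}
If $(B,N)$ is a weakly split spherical BN-pair in a compact group, then $B$ is open, and hence of finite index.
\end{thme}

The rational points of an anisotropic semi-simple group over a local field form a compact group (see~\cite{Prasad82}). The next statement is therefore a special case of the previous two.

\begin{thme}\label{3}
Suppose that $G$ is semi-simple and anisotropic over a local field $k$. Then all BN-pairs in $G(k)$ are spherical, and the weakly split ones are virtually trivial.
\end{thme}

Over perfect fields, our argument gives triviality directly, where~\cite{CM} obtains virtual triviality.

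\begin{thme}\label{4}
Suppose that $G$ is reductive and anisotropic over a perfect field $k$. If $(B,N)$ is a weakly split spherical BN-pair in $G(k)$, then $B=G(k)$.
\end{thme}

These statements are known. Peter Abramenko and Matthew Zaremsky~\cite{AZ} proved the conjecture over perfect and local fields, and Gopal Prasad~\cite[Theorem~A]{Prasad} proved it over every infinite field, for weakly split pairs. Here is how the proofs compare.

For Theorem~\ref{4}, both \cite{CM} and \cite{Prasad} appeal to Brundan's work on dense double cosets of reductive subgroups. The proof in~\cite{AZ} avoids it by showing that $T$ acts on the building through a finite group, and then bounding the dimension of nilpotent subgroups by means of root groups. We replace these steps with a few lines of linear algebra (Lemma~\ref{linear}). Two ideas in that lemma have precedents. Rigidity of diagonalizable groups is used in \cite{AZ} and \cite{Prasad}, and the link between double cosets of centralizers and products of conjugacy classes is exploited by Guralnick, Malle and Tiep~\cite{GMT}.

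For Theorem~\ref{2}, we keep from~\cite{CM} the idea of normalizing the closure of a nilpotent subgroup. We apply it to $U$ itself, using the fact that a nilpotent group has no proper self-normalizing subgroup. This removes the Moufang property, the reduction to irreducible buildings and the study of $2$-transitive actions.

For Theorem~\ref{1}, we use the Davis realization and the closure of a cyclic subgroup, as in~\cite{CM}. The proof there goes on to use Bridson's semi-simplicity theorem~\cite{Bridson}, the structure of procyclic groups and the divisibility of compact connected groups. The later fixed point result of M\"oller and Varghese~\cite[Corollary~4.4]{MV} takes the conclusion of Bridson's theorem as a hypothesis. We need none of these three tools, and intersect one decreasing sequence of compact sets instead. This device is a variant of the root extraction arguments of Specker~\cite{Specker} and Dudley~\cite{Dudley}; for compact groups acting on trees, see Alperin~\cite{Alperin}.

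The last section, which is not needed for Theorems~\ref{1}--\ref{4}, gives a short proof of the conjecture over the remaining fields.

\begin{thme}\label{5}
Suppose that $G$ is reductive over an infinite field $k$. If $(B,N)$ is a weakly split spherical BN-pair in $G(k)$, then $B=P(k)$ for a parabolic $k$-subgroup $P$. In particular, $B=G(k)$ if $G$ is anisotropic.
\end{thme}

When $G$ is anisotropic, or when all panels of the building are infinite, this is contained in \cite[Theorems~A and~B]{Prasad}. That paper covers the larger class of quasi-reductive groups, which we do not treat. Besides Brundan's work, it uses wound unipotent groups and a theorem of Liebeck on centralizers of unipotent elements. None of these appears below.

\subsection*{General conventions}
As in~\cite{CM}, reductive and semi-simple groups are connected, topological groups are Hausdorff, and $S$ is finite. We use the following standard facts on a group $G$ with a BN-pair (see~\cite[Ch.~6]{AB}). The pair $(W,S)$ is a Coxeter system, and $G=\coprod_{w\in W}BwB$. For $s\in S$ and $w\in W$, we have $sBs\not\subseteq B$ and $BsB\cdot BwB\subseteq BwB\cup BswB$. Moreover, $BsB\cdot BwB=BswB$ if $\ell(sw)>\ell(w)$, where $\ell$ is the word length.

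\section{Proof of Theorem 1}

\subsection{Heuristic sketch}
In the Davis realization, an element fixes a vertex as soon as it has a $2^j$-th root with $2^j$ large compared to its displacement. Given $g$, compactness provides an element $z$ commuting with $g$ such that $g^{-a}z$ has such a root for infinitely many $a$. Comparing two values of $a$ shows that $g$ has bounded orbits.

\subsection{Fixed vertices}
Let $X$ be a piecewise Euclidean simplicial complex with finitely many isometry types of simplices, whose length metric $d$ is $\CAT$. Let $G$ be a group acting on $X$ by simplicial isometries, so that distinct vertices of a simplex never lie in the same orbit.

The following lemma could be deduced from~\cite{Bridson}, but two standard observations prove it directly.

\begin{lemma}\label{gap}
There is an $\varepsilon>0$ with the following property. If $g\in G$ satisfies $d(x,g^mx)<\varepsilon m$ for some $x\in X$ and some $m\in\{1,2,4,8,\dots\}$, then $g$ fixes a vertex.
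\end{lemma}

\begin{proof}
For a vertex $v$, let $\lambda_v\colon X\to[0,1]$ be the barycentric coordinate at $v$, which vanishes on the simplices not containing $v$. Since there are finitely many types of simplices, there is a $c>0$ such that every $\lambda_v$ is $c$-Lipschitz on every Euclidean simplex, and hence on $(X,d)$. Let $r$ be the largest number of vertices of a simplex, and set $\varepsilon=1/(cr)$.

Suppose first that $m=1$, and choose $v$ with $\lambda_v(x)\geq 1/r$. Then $\lambda_v(gx)>0$ by the Lipschitz bound, and $\lambda_{gv}(gx)=\lambda_v(x)>0$. Thus $v$ and $gv$ are both vertices of the smallest simplex containing $gx$, whence $gv=v$.

If $m>1$, put $h=g^{m/2}$ and let $y$ be the midpoint of $[x,hx]$. Then $hy$ is the midpoint of $[hx,h^2x]$, so the $\CAT$ inequality gives
$$d(y,hy)\leq \tfrac12\, d(x,h^2x)<\varepsilon m/2.$$
We conclude by induction on $m$.
\end{proof}

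\begin{prop}\label{elliptic}
Assume that $G$ is compact; the action need not be continuous. Then each $g\in G$ has a positive power which is a product of two commuting elements, each fixing a vertex.
\end{prop}

\begin{proof}
The closure $Q$ of $\langle g\rangle$ is a compact Abelian group. For $i\geq1$, set
$$m_i=2^{i^2},\qquad a_i=\sum_{1\leq j<i}m_j,\qquad F_i=\{g^{a_i}y^{m_i}\mid y\in Q\}.$$
The sets $F_i$ are nonempty and compact. They decrease, because $a_{i+1}=a_i+m_i$ and $m_i$ divides $m_{i+1}$. Choose $z\in\bigcap_iF_i$, and write $z_i:=g^{-a_i}z=y_i^{m_i}$ with $y_i\in Q$.

Fix $x\in X$. As $a_i/m_i\to0$, we have for all large $i$
$$d(x,y_i^{m_i}x)\leq a_i\,d(x,gx)+d(x,zx)<\varepsilon m_i.$$
For these $i$, Lemma~\ref{gap} shows that $y_i$ fixes a vertex, and hence so does $z_i$. Finally, $g^{m_i}=z_iz_{i+1}\inv$.
\end{proof}

\subsection{The Davis realization}
Let now $G$ be a group with a BN-pair. Consider the simplicial complex $X$ whose vertices are the cosets $gP_J$, where $P_J=B\langle J\rangle B$ and $J\subseteq S$ generates a finite group, and whose simplices are the chains of such cosets. Davis~\cite{Davis} proved that $X$ carries a $G$-invariant piecewise Euclidean $\CAT$ metric with finitely many isometry types of simplices (see also \cite[Ch.~12]{AB}). Distinct vertices of a simplex have distinct types $J$, so they lie in distinct orbits.

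\begin{proof}[Proof of Theorem~\ref{1}]
Put $\ell(g)=\ell(w)$ for $g\in BwB$. This function on $G$ is subadditive. It is therefore bounded on each vertex stabilizer $gP_Jg\inv$.

Let $w=nT\in W$. By Proposition~\ref{elliptic}, there is an $m\geq 1$ such that $n^m=ab$, where $a$ and $b$ commute and each fixes a vertex. Then $\ell(w^{mj})\leq\ell(a^j)+\ell(b^j)$ is bounded independently of $j$. Since $S$ is finite, $w$ has finite order. A finitely generated Coxeter group in which every element has finite order is finite (\cite[Proposition~2.74]{AB}).
\end{proof}

\section{Proof of Theorem 2}

\subsection{Heuristic sketch}
The group $U$ fixes only one point of $G/B$. A nilpotent group containing $U$ must fix that point too, and so must its normalizer. Applied to $\overline U$, this shows that $B$ is closed.

\subsection{Nilpotent groups containing $U$}

\begin{lemma}\label{normalizer}
Let $(B=UT,N)$ be a weakly split BN-pair in a group $G$.
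\begin{enumerate}[(i)]
\item If $g\in G$ and $gUg\inv\subseteq B$, then $g\in B$.
\item If $V\leq G$ is nilpotent and contains $U$, then the normalizer of $V$ is contained in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $g\in BnB$ with $n\in N$, and let $w=nT$. Since $B$ normalizes $U$, we have $nUn\inv\subseteq B$. Since $n$ normalizes $T$, it follows that $nBn\inv\subseteq B$. If $w\neq1$, write $w=sw'$ with $s\in S$ and $\ell(w')<\ell(w)$. Then
$$B=BwB\cdot Bw\inv B=BsB\cdot Bw'B\cdot B(w')\inv B\cdot BsB\supseteq sBs,$$
which is impossible. Hence $g\in B$.

(ii) An element normalizing $V\cap B$ conjugates $U$ into $B$, so it lies in $B$ by (i). Thus $V\cap B$ is its own normalizer in the nilpotent group $V$, which forces $V\subseteq B$. Now an element normalizing $V$ conjugates $U$ into $B$, and (i) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2}]
The closure $\overline U$ is nilpotent and is normalized by $\overline B$. By Lemma~\ref{normalizer}(ii) we get $\overline B=B$, so $B$ is compact. The complement of $B$ is then a finite union of compact sets $BwB$. Hence $B$ is open, and has finite index by compactness.
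\end{proof}

\section{Proof of Theorem 4}

From now on, $K$ is an algebraic closure of $k$, and algebraic groups are viewed as groups of $K$-points with the Zariski topology. The following lemma is the heart of the proof.

\begin{lemma}\label{linear}
Let $\Gamma\leq\GL_n(K)$ be a Zariski connected group, not necessarily closed, each of whose elements is diagonalizable. Let $B\leq\Gamma$ be a subgroup with finitely many double cosets. Then every Abelian normal subgroup $A$ of $B$ is central in $\Gamma$.
\end{lemma}

\begin{proof}
Choose a basis in which $A$ is diagonal, and let $a\in A$. The $B$-conjugates of $a$ are diagonal matrices with the same eigenvalues as $a$, so they are finite in number.

Write $\Gamma=\bigcup_{i=1}^rBg_iB$. If $x=bg_ic$ with $b,c\in B$, then the commutator $a\inv xax\inv$ is conjugate to
$$(b\inv ab)\inv\, g_i\,(cac\inv)\,g_i\inv,$$
and there are only finitely many such products. Hence the characteristic polynomial of $a\inv xax\inv$ takes finitely many values as $x$ ranges over $\Gamma$. Its coefficients are regular functions of $x$ and $\Gamma$ is connected, so it is constant. Taking $x=1$, we see that it equals $(t-1)^n$. Being diagonalizable, $a\inv xax\inv$ is the identity for every $x\in\Gamma$.
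\end{proof}

To apply the lemma we use two classical facts, both of which are also used in~\cite{CM} and~\cite{AZ}.

\begin{prop}\label{classical}
Let $G$ be a reductive $k$-group.
\begin{enumerate}[(i)]
\item If $k$ is infinite, then $G(k)$ is dense in $G$ \textup{(\cite[18.3]{Borel})}.
\item If $k$ is perfect, then each unipotent element of $G(k)$ lies in the unipotent radical of a parabolic $k$-subgroup \textup{(\cite[\S3]{BT71})}.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{4}]
By Lemma~\ref{normalizer}(i), it suffices to show that $U$ is central. If $k$ is finite, then $G$ has a Borel $k$-subgroup (\cite[16.6]{Borel}); being anisotropic, $G$ is a torus, and we are done. Assume that $k$ is infinite.

Since $k$ is perfect, the unipotent part of an element of $G(k)$ belongs to $G(k)$. It is trivial by Proposition~\ref{classical}(ii) and anisotropy. Thus all elements of $G(k)$ are semi-simple.

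The quotient of the reductive group $G$ by its center $Z$ is a connected algebraic group with trivial center. Embed it in some $\GL_n(K)$, and let $\pi\colon G\to G/Z$ be the projection. The group $\Gamma=\pi(G(k))$ consists of diagonalizable matrices. It is dense in $G/Z$ by Proposition~\ref{classical}(i), so it is connected and has trivial center. Moreover, $\pi(B)$ has at most $|W|$ double cosets in $\Gamma$.

The center of $\pi(U)$ is an Abelian normal subgroup of $\pi(B)$, so it is trivial by Lemma~\ref{linear}. As $\pi(U)$ is nilpotent, we obtain $\pi(U)=1$, that is, $U\subseteq Z$.
\end{proof}

\section{Proof of Theorem 5}

Over an imperfect field, an anisotropic group may have nontrivial unipotent rational points, and we count dimensions instead. In place of Proposition~\ref{classical}(ii) we use the corresponding theorem of Borel and Tits over $K$ (\cite[\S3]{BT71}; see also \cite[30.3]{Humphreys}).

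\begin{prop}\label{BTclosed}
Let $E$ be a closed connected unipotent subgroup of a reductive $K$-group $L$. Then $L$ has a parabolic subgroup $P$ which contains the normalizer of $E$ and whose unipotent radical $R_u(P)$ contains $E$.
\end{prop}

The proof below opens like that of \cite[Proposition~1]{Prasad}, and its count of roots is akin to the one in \cite[Proposition~4.1]{AZ}.

\begin{proof}[Proof of Theorem~\ref{5}]
Let $H$ and $V$ be the identity components of $\overline B$ and $\overline U$. The group $V$ is connected, nilpotent and normal in $H$. Hence $V=D\times E$, where the torus $D$ and the connected unipotent group $E$ are both normal in $H$ (\cite[10.6]{Borel}). By rigidity of tori (\cite[8.10]{Borel}), $H$ lies in the centralizer $L$ of $D$ in $G$, which is reductive (\cite[13.17]{Borel}). Proposition~\ref{BTclosed} provides a parabolic subgroup $P$ of $L$ with $H\subseteq P$ and $E\subseteq R_u(P)$.

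\medskip\noindent
\underline{Claim}: \emph{$L=G$ and $H=P$.}

\medskip\noindent
We have $BnB=UTnB=UnB$ for all $n\in N$. As $W$ is finite, $G(k)$ is covered by finitely many sets $VgH$ with $g\in G$. Since $G(k)$ is dense in the irreducible variety $G$, one of these sets is dense. It is an orbit of $V\times H$ whose stabilizers contain a copy of $D\cap Z$, where $Z$ is the center of $G$. Setting $d=\dim D-\dim(D\cap Z)$, we obtain
\begin{equation}\label{count}
\dim G\ \leq\ d+\dim E+\dim H\ \leq\ d+\dim R_u(P)+\dim P\ =\ d+\dim L.
\end{equation}
Choose a maximal torus of $G$ containing $D$, and let $r$ be the number of positive roots that are nontrivial on $D$. Then $\dim G-\dim L=2r$. The common kernel of these $r$ roots on $D$ is $D\cap Z$, so $d\leq r$. Now \eqref{count} gives $2r\leq d\leq r$, whence $r=d=0$ and $L=G$. Equality therefore holds throughout \eqref{count}. Thus $\dim H=\dim P$, and the claim follows since $P$ is connected.

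\medskip
A parabolic subgroup is its own normalizer, so $\overline B=P$. This group is defined over $k$, being the closure of a set of $k$-points (\cite[AG.14.4]{Borel}). Finally, $P(k)$ normalizes the nilpotent group $\overline U\cap G(k)$, which contains $U$. By Lemma~\ref{normalizer}(ii), we conclude that $P(k)=B$.
\end{proof}

\end{document}
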